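\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem*{clm}{Claim}
\newtheorem*{ntt}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sch}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SM}{\mathcal{SM}^{\mathrm{it}}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\ito}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Iterated spreading models of prescribed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $k\in\N$ and every unconditional or singular spreading sequence, there is a reflexive space with a symmetric basis which admits the sequence as a $(k+1)$-iterated spreading model but not as a $k$-iterated one. This includes the bases of $c_0$ and $\ell_1$, which were left open by Argyros and Motakis. For conditional spreading sequences such a separation may be impossible in every Banach space, and we determine, for each $k$, exactly when it is possible.
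\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to decide which spreading sequences can appear for the first time at a given stage of the iteration of spreading models. The $1$-iterated spreading models of a Banach space $X$ are its spreading models in the sense of A. Brunel and L. Sucheston \cite{BS}. The $(k+1)$-iterated ones are the spreading models of the spaces generated by the $k$-iterated ones. We write $\SM_k(X)$ for the class of spreading sequences equivalent to a non trivial $k$-iterated spreading model of $X$. These classes increase with $k$.

B. Beauzamy and B. Maurey \cite{BM}, answering a question of H.P. Rosenthal, found a space with the basis of $\ell_1$ in $\SM_2\setminus\SM_1$; see also \cite{AOST}. S.A. Argyros and P. Motakis \cite{AM} separated all consecutive classes. For a spreading sequence $\{e_n\}_n$ generating a \emph{uniformly convex} space $E$, they constructed uniformly convex spaces $X_k$ with symmetric bases such that $\{e_n\}_n\in\SM_k(X_k)$, while no $i$-iterated spreading model of $X_k$, $i<k$, generates a space containing $E$. They left open the cases of $c_0$ and $\ell_1$. For $\ell_1$ the analogous separation is known in the different hierarchy of $k$-spreading models, by work of Argyros, V. Kanellopoulos and K. Tyros \cite{AKT}. We are not aware of further progress on the iterated hierarchy.

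A non trivial spreading sequence is unconditional, singular or conditional. In the first two cases we show that no hypothesis on $E$ is needed.

\begin{thmi}\label{A}
Let $\{e_n\}_n$ be an unconditional or singular spreading sequence generating a space $E$, and let $1<p<\infty$. There are reflexive spaces $X_k$, $k\in\N$, with $1$-symmetric bases, such that for every $k$:
\begin{enumerate}
\item[i.] $\{e_n\}_n\in\SM_k(X_k)$.
\item[ii.] For $i<k$, every non trivial $i$-iterated spreading model of $X_k$ generates a reflexive $\ell_p$ saturated space. Hence, with the exception of at most one value of $p$, none of these spaces contains $E$.
\end{enumerate}
If $\{e_n\}_n$ is $1$-unconditional, then i.\ can be achieved isometrically. If $E$ is uniformly convex, one can instead have all $X_k$ uniformly convex.
\end{thmi}

We also obtain a single reflexive space $X$ for which the whole sequence $\{\SM_k(X)\}_{k\in\N}$ is strictly increasing (Corollary \ref{onespace}).

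One would like the separation to hold for all spreading sequences, but it does not. If the boundedly complete basis of James space is an iterated spreading model of $X$, then it is already equivalent to a spreading model of $X$ (Corollary \ref{descent}). The obstruction is the \emph{convex block homogeneous part} $\{z_n\}_n$ of a conditional spreading sequence. It was introduced by Argyros, Motakis and B. Sar\i\ \cite{AMS} and is obtained by taking long averages. The next two theorems say that this is the only obstruction. We write $Z\ito{j}A$ if $A$ is generated by a non trivial $j$-iterated spreading model of $Z$, and $Z\ito{0}A$ if $A=Z$.

\begin{thmi}\label{B}
Let $\{e_n\}_n$ be a conditional spreading basis of $E$, let $Z$ be the space generated by its convex block homogeneous part, and let $k\geqslant2$. The following are equivalent.
\begin{enumerate}
\item[i.] There is a space $X$ with $\{e_n\}_n\in\SM_k(X)$ such that $E$ does not embed into any $A$ with $X\ito{i}A$, $1\leqslant i<k$.
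\item[ii.] $E$ does not embed into any $A$ with $Z\ito{k-2}A$.
\end{enumerate}
\end{thmi}

Let $M(Z)$ be the completion of $c_{00}$ under the largest norm which agrees with that of $Z$ on vectors supported by Schreier sets.

\begin{thmi}\label{C}
Let $\{e_n\}_n$, $Z$ and $k$ be as in Theorem \ref{B}. There is a space $X$ with $\{e_n\}_n\in\SM_k(X)\setminus\SM_{k-1}(X)$ if and only if either $\{z_n\}_n$ is equivalent to the summing basis of $c_0$, or $\{e_n\}_n\notin\SM_{k-1}(M(Z))$. For $k\geqslant3$ the last condition is equivalent to $\{e_n\}_n\notin\SM_{k-2}(Z)$.
\end{thmi}

Every threshold occurs: for each $m\in\N$ there is a conditional spreading sequence for which these two separations are possible exactly when $k\leqslant m$ (Proposition \ref{sharp}).

The proof of Theorem \ref{A} follows the scheme of \cite{AM}, which goes back to \cite{BM}. One alternates a Schreier type construction with an embedding into a space with a symmetric basis, as in \cite{D,L,S}. The Schreier--Baernstein spaces of \cite{AM} require a lower $\ell_q$ estimate on the preceding space. We replace them by the Calder\'on product of a Schreier type space and a dual Schreier type space, which requires nothing. We also allow spreading models to embed into finite direct sums of the spaces constructed, so that no comparison of upper and lower estimates is needed. Theorems \ref{B} and \ref{C} use in addition the structure theory of conditional spreading bases from \cite{AMS,FOSZ}.

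\section{Preliminaries}

All spaces are real, and unexplained terminology is as in \cite{LT}. We write $X\emb Y$ if $X$ embeds isomorphically into $Y$. Finite direct sums carry the maximum norm. A space with a basis is viewed as a completion of $c_{00}$. We denote the unit vectors by $\one_n$, the indicator of a set $F$ by $\one_F$ and the restriction of $x$ to $F$ by $Fx$. A sequence $\{x_n\}_n$ is \emph{flat} if $\|x_n\|_\infty\to0$. The Schreier family is $\sch=\{F\subset\N:\#F\leqslant\min F\}$.

\begin{dfn}
A sequence in a seminormed space is \emph{spreading} if it is isometric to all its subsequences. A bounded sequence $\{x_n\}_n$ \emph{generates} $\{e_n\}_n$ as a spreading model if there are $\de_l\searrow0$ with
\[
\Big|\big\|\sum_{i=1}^la_ix_{n_i}\big\|-\big\|\sum_{i=1}^la_ie_i\big\|\Big|<\de_l
\]
whenever $l\leqslant n_1<\dots<n_l$ and $|a_i|\leqslant1$.
\end{dfn}

Every bounded sequence has a subsequence generating a spreading model, and we pass to such subsequences without comment. A spreading sequence is \emph{trivial} if $\|\sum a_ie_i\|=c|\sum a_i|$ for some $c\geqslant0$.

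\begin{ntt}
We write $X\to A$ if $A$ is generated by a non trivial spreading model of $X$. Thus $X\ito{k}A$ means $X\to A_1\to\dots\to A_k=A$.
\end{ntt}

We use the following standard facts; see \cite{BL} and \cite{AKT}.

\begin{enumerate}
\item[(P1)] A non trivial spreading sequence $\{e_n\}_n$ is of exactly one of four kinds. It may be equivalent to the basis of $\ell_1$. It may be weakly null; this is equivalent to $\|\sum_{i\leqslant n}e_i\|=o(n)$ and implies suppression $1$-unconditionality. It may be \emph{singular}, that is, weakly convergent to some $e\neq0$; then $\{e_n-e\}_n$ is spreading and $[e_n]=\R e\oplus[e_n-e]$. Finally it may be \emph{conditional}, that is, non trivial weak Cauchy; then it is Schauder basic and the summing functional $\sum a_ie_i\mapsto\sum a_i$ is bounded. In all cases $[e_n]$ is isomorphic to $[e_n]\oplus\R$ and to its own subspaces of finite codimension.

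\item[(P2)] Spreading models of weakly null sequences are suppression $1$-un\-con\-di\-tion\-al. If $\{y_n\}_n$ is weakly null, or is a block sequence of a basis, and generates $\{h_n\}_n$, then the spreading model of $\{x+y_n\}_n$ has norm equivalent to $\max\{\|x\||\sum a_i|,\|\sum a_ih_i\|\}$.

\item[(P3)] If $X\emb X'$, then $\SM_k(X)\subset\SM_k(X')$ for all $k$.

\item[(P4)] If $X$ is $c_0$ or $\ell_q$, $1\leqslant q<\infty$, and $X\to A$, then $A$ is isomorphic to $X$.
\end{enumerate}

By (P1), (P2) and Rosenthal's $\ell_1$ theorem, a sequence generating a conditional spreading model has a non trivial weak Cauchy subsequence. From (P1) we also obtain the following.

\begin{enumerate}
\item[(P5)] If a conditional spreading sequence is equivalent to $\{(h_n,t_n)\}_n$, with $\{h_n\}_n$ spreading and $\{t_n\}_n$ trivial, then it is equivalent to $\{h_n\}_n$.
\end{enumerate}

Indeed, $\{h_n\}_n$ can only be conditional, so its summing functional is bounded.

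\begin{lem}\label{finsum}
Let $W_1,\dots,W_m$ be infinite dimensional. If $W_1\oplus\dots\oplus W_m\ito{k}A$, then $A\emb A_1\oplus\dots\oplus A_m$ for some $A_j$ with $W_j\ito{k}A_j$.
\end{lem}

\begin{proof}
For $k=1$, pass to a subsequence each component of which generates a spreading model. A trivial one spans, modulo null vectors, a space of dimension at most one, which embeds into any $A_j$. Now iterate, using (P3).
\end{proof}

\begin{lem}\label{flat}
Let $W$ have a seminormalized $1$-unconditional basis with no subsequence equivalent to the basis of $c_0$. Then every block subspace of $W$ contains a normalized flat block sequence.
\end{lem}

\begin{proof}
Otherwise $\|x\|_\infty\geqslant\de\|x\|$ on some block subspace, for some $\de>0$. The normalized block basis of this subspace is then equivalent to the basis of $c_0$. It also dominates a subsequence of the basis of $W$, a contradiction.
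\end{proof}

Recall that finite direct sums of $\ell_p$ saturated spaces are $\ell_p$ saturated. By James' theorems, an unconditional basis of an $\ell_p$ saturated space is boundedly complete, the space is weakly sequentially complete, and it is reflexive if $p>1$. All statements on $r$-convexity and $s$-concavity of lattice norms are meant with constant one.

\section{Diagonal Spaces with a Symmetric Basis}

We begin with a version of the embeddings in \cite{D,L,S} in which the basis can be made to dominate a given weakly null spreading sequence.

\begin{dfn}
A \emph{scale} is a sequence of $1$-symmetric norms $\|\cdot\|_{(j)}$ on $c_{00}$, together with a block sequence $\{v_j\}_j$, such that:
\begin{enumerate}
\item[a.] $\sum_j\|\one_1\|_{(j)}<\infty$.
\item[b.] $\|v_j\|_{(j)}=1$ and $\sum_{i\neq j}\|v_j\|_{(i)}\leqslant2^{-j}$ for all $j$.
\item[c.] If $\{x_n\}_n$ is flat and $\sup_{j,n}\|x_n\|_{(j)}<\infty$, then $\lim_n\|x_n\|_{(j)}=0$ for all $j$.
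\end{enumerate}
\end{dfn}

Note that $\{v_j\}_j$ is flat, because $\|v_j\|_{(1)}\to0$.

\begin{lem}\label{adapted}
Let $U$ have a weakly null, $1$-unconditional, spreading basis. There are integers $m_j$ and even integers $n_j$ such that
\[
\|x\|_{(j)}=\frac1{m_j}\max_{\#F\leqslant n_j}\sum_{i\in F}|x(i)|,\qquad v_j=\frac{m_j}{n_j}\sum_{i\in I_j}(-1)^i\one_i
\]
define a scale, for any successive intervals $I_j$ with $\#I_j=n_j$. Moreover $\|x\|_U\leqslant C\sup_j\|x\|_{(j)}$ for some $C$, $\|v_j\|_U\to0$ and $\|v_j\|_1\to\infty$.
\end{lem}

We call such a scale \emph{adapted to} $U$.

\begin{proof}
Put $\varphi(n)=\|\one_{[1,n]}\|_U$, so that $\varphi(n)=o(n)$. Let $m_j=4^{j^2}$. Choose integers $r_j$ with $\sum_{i<j}r_i\leqslant2^{-j-1}r_j$ and $\varphi(m_{j+1}r_j)\leqslant2^{-j}r_j$, and set $n_j=m_jr_j$. Then $\|v_j\|_{(i)}$ equals $r_i/r_j$ for $i\leqslant j$ and $m_j/m_i$ for $i\geqslant j$, which gives b. Property a.\ is clear, and c.\ follows from $\|x\|_{(j)}\leqslant r_j\|x\|_\infty$. Also $\|v_j\|_1=m_j$ and $\|v_j\|_U\leqslant2^{-j}$.

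Let $\sup_j\|x\|_{(j)}\leqslant1$, and rank the coordinates of $x$ by decreasing modulus. Let $x_0$ be the restriction of $x$ to the first $n_1$ of them, and $x_j$ the restriction to those with rank in $(n_j,n_{j+1}]$. For $j\geqslant1$ we have $\|x_j\|_\infty\leqslant1/r_j$ and $\|x_j\|_1\leqslant m_{j+1}$. So $r_jx_j$ is a convex combination of signed indicators of sets with at most $m_{j+1}r_j$ elements, and $\|x_j\|_U\leqslant2^{-j}$. Hence $\|x\|_U\leqslant m_1\varphi(1)+1$.
\end{proof}

The next scale, of the type used in \cite{D}, is needed only for uniform convexity.

\begin{lem}\label{convexscale}
There is a scale of $2$-convex and $4$-concave norms.
\end{lem}

\begin{proof}
Let $N_j(x)=\inf\{m_j^{-1}\|y\|_1+m_j\|z\|_2:x=y+z\}$, where the integers $m_j$ increase rapidly. The dual norm $\max\{m_j\|f\|_\infty,m_j^{-1}\|f\|_2\}$ is $2$-convex, so $N_j$ is $2$-concave. Thus $\|x\|_{(j)}=N_j(x^2)^{1/2}$ is $2$-convex and $4$-concave. Take successive $v_j$ with $v_j^2=m_j^{-3}\one_{I_j}$ and $\#I_j=m_j^4$. Averaging over the permutations of $I_j$ gives $N_i(v_j^2)=\min\{m_i/m_j,m_j/m_i\}$, so a.\ and b.\ hold.

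If $N_i(x)<C$, then $\|x\|_2^2\leqslant Cm_i\|x\|_\infty+Cm_i^{-1}\|x\|_2$. Hence a flat sequence which is uniformly bounded in all $N_i$ tends to zero in $\ell_2$, and so in each $N_j$. This gives c.
\end{proof}

Given a scale and a space $Y$ with a normalized $1$-unconditional basis, let $D(Y)$ be the completion of $c_{00}$ under
\[
\|x\|_{D(Y)}=\big\|\{\|x\|_{(j)}\}_j\big\|_Y.
\]
The unit vectors form a $1$-symmetric basis of $D(Y)$.

\begin{prp}\label{D}
The space $D=D(Y)$ has the following properties.
\begin{enumerate}
\item[i.] For all $a\in c_{00}$,
\begin{equation}\label{vj}
\|a\|_Y\leqslant\big\|\sum_ja_jv_j\big\|_D\leqslant\|a\|_Y+\sum_j2^{-j}|a_j|.
\end{equation}
Thus $Y\emb D$, and $\{v_j\}_j$ generates the same spreading models as the basis of $Y$.
\item[ii.] Every seminormalized flat block sequence in $D$ has a subsequence equivalent to a normalized block sequence in $Y$.
\item[iii.] If $Y$ is $\ell_p$ saturated, so is $D$.
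\end{enumerate}
\end{prp}

\begin{proof}
For i., note that
\[
|a_i|\leqslant\big\|\sum_ja_jv_j\big\|_{(i)}\leqslant|a_i|+\sum_{j\neq i}|a_j|\|v_j\|_{(i)}.
\]

For ii., let $\{x_n\}_n$ be such a sequence. By c., the vectors $\xi_n=\{\|x_n\|_{(j)}\}_j\in Y$ tend to zero coordinatewise. Pass to a subsequence for which there are successive intervals $J_n$ with $\|\xi_n-J_n\xi_n\|_Y\leqslant2^{-n}\|\xi_n\|_Y$. We have $\max_n|a_n|\xi_n(j)\leqslant\|\sum_na_nx_n\|_{(j)}\leqslant\sum_n|a_n|\xi_n(j)$. Therefore
\[
\big\|\sum a_nJ_n\xi_n\big\|_Y\leqslant\big\|\sum a_nx_n\big\|_D\leqslant\big\|\sum a_nJ_n\xi_n\big\|_Y+\sum2^{-n}|a_n|\|\xi_n\|_Y,
\]
and $\{x_n\}_n$ is equivalent to $\{J_n\xi_n\}_n$.

Since $\{v_j\}_j$ is flat and $\|v_j\|_D\geqslant1$, the basis of $D$ is not equivalent to that of $c_0$. So iii.\ follows from ii.\ and Lemma \ref{flat}.
\end{proof}

\section{Interpolated Schreier Spaces}

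Let $V$ have a spreading Schauder basis, possibly conditional. Define $M(V)$ to be the completion of $c_{00}$ under
\[
\|x\|_{M(V)}=\inf\Big\{\sum_{j=1}^d\|x_j\|_V:\ x=\sum_{j=1}^dx_j,\ \supp x_j\in\sch\Big\}.
\]
The unit vectors form a basis of $M(V)$. We have $\|x\|_V\leqslant\|x\|_{M(V)}$, with equality if $\supp x\in\sch$. Hence the basis of $M(V)$ generates that of $V$ as a spreading model. The following is the usual argument for Schreier's space.

\begin{lem}\label{schreier}
Every bounded flat block sequence $\{f_n\}_n$ of finitely supported functionals on $M(V)$ has a subsequence with $\sum_n|f_n(x)|\leqslant C\|x\|_{M(V)}$ for all $x$ and some $C$.
\end{lem}

\begin{proof}
Pass to a subsequence with $\|f_n\|_\infty\max\supp f_{n-1}\leqslant2^{-n}$. It suffices to consider $x$ with $F=\supp x\in\sch$. Let $n_0$ be the first $n$ for which $\supp f_n$ meets $F$. Then $\#F\leqslant\max\supp f_{n_0}$, so $|f_n(x)|\leqslant2^{-n}\|x\|_\infty$ for $n>n_0$. Thus $\sum_n|f_n(x)|\leqslant\|f_{n_0}\|\|x\|_{M(V)}+\|x\|_\infty$.
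\end{proof}

For the rest of this section the basis of $V$ is normalized, spreading and $1$-unconditional. For a lattice norm on $c_{00}$, a prime denotes the completion of $c_{00}$ under the dual norm. Thus $V'$ satisfies the same assumptions as $V$. Let $S(V)$ be given by
\[
\|x\|_{S(V)}=\max_{F\in\sch}\|Fx\|_V.
\]
Then $M(V)'=S(V')$ and $S(V)'=M(V')$.

\begin{dfn}
Put $Y_1(V)=M(V)$ and $Y_\infty(V)=S(V)$. For $1<p<\infty$ and $1/p+1/p'=1$, let $Y_p(V)$ be the Calder\'on product \cite{C}, that is, the completion of $c_{00}$ under
\[
\|x\|=\inf\big\{\|v\|_{M(V)}^{1/p}\|w\|_{S(V)}^{1/p'}:\ v,w\in c_{00},\ |x|=|v|^{1/p}|w|^{1/p'}\big\}.
\]
\end{dfn}

Lozanovskii's theorem \cite{Lo} states that $(X_0^\theta X_1^{1-\theta})'=(X_0')^\theta(X_1')^{1-\theta}$ isometrically; we need it only for lattice norms on $\R^n$. It gives
\begin{equation}\label{dual}
Y_p(V)'=Y_{p'}(V'),\qquad1\leqslant p\leqslant\infty.
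\end{equation}
On vectors supported by a Schreier set, both $M(V)$ and $S(V)$ have the norm of $V$. By H\"older's inequality in $V$,
\begin{equation}\label{agree}
\|x\|_{Y_p(V)}=\|x\|_V\quad\text{whenever }\supp x\in\sch.
\end{equation}
So the basis of $Y_p(V)$ generates that of $V$ as a spreading model.

Every finite set contains a Schreier set of at least half its size. Hence \eqref{agree} has the following consequence.
\begin{enumerate}
\item[$(*)$] If the basis of $V$ is not equivalent to that of $c_0$, then for each $\de>0$ there is $N(\de)$ such that every vector in the unit ball of $Y_p(V)$ has at most $N(\de)$ coordinates of modulus at least $\de$.
\end{enumerate}

\begin{lem}\label{upper}
Let $1\leqslant p\leqslant\infty$ and let $\{x_n\}_n$ be a bounded block sequence in $Y_p(V)$. Assume that it is flat, or that the basis of $V$ is equivalent to that of $c_0$. Then a subsequence satisfies $\|\sum a_nx_n\|\leqslant C\|a\|_p$ for some $C$.
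\end{lem}

\begin{proof}
The case $p=1$ is trivial. Let $p=\infty$. If $V$ is equivalent to $c_0$, so is $S(V)$. If the sequence is flat, apply Lemma \ref{schreier} to $S(V)=M(V')'$.

Let $1<p<\infty$. We may write $|x_n|=y_n^{1/p}w_n^{1/p'}$, where $y_n,w_n\geqslant0$ are supported by $\supp x_n$ and lie in the unit balls of $M(V)$ and $S(V)$, respectively. Suppose that $V$ is not equivalent to $c_0$. Choose $\de_n\to0$ so slowly that $N(\de_n)\|x_n\|_\infty\to0$, and delete the coordinates at which $w_n\geqslant\de_n$. By $(*)$ this changes $\{x_n\}_n$ by a norm null sequence, which is summable along a subsequence. So we may assume that $\{w_n\}_n$ is flat.

In either case, the case $p=\infty$ provides a subsequence along which all finite sums $\sum w_n$ have norm at most some $K$ in $S(V)$. Since
\[
\Big|\sum a_nx_n\Big|=\Big(\sum|a_n|^py_n\Big)^{1/p}\Big(\sum w_n\Big)^{1/p'},
\]
we obtain $\|\sum a_nx_n\|\leqslant K^{1/p'}\|a\|_p$.
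\end{proof}

\begin{prp}\label{Y}
Let $1\leqslant p<\infty$. Every seminormalized flat block sequence in $Y_p(V)$ has a subsequence equivalent to the basis of $\ell_p$. Moreover, $Y_p(V)$ is $\ell_p$ saturated.
\end{prp}

\begin{proof}
Let $\{x_n\}_n$ be normalized and flat. Lemma \ref{upper} gives the upper estimate. By \eqref{dual} there are norm one $f_n\in Y_{p'}(V')$ with $\supp f_n\subset\supp x_n$ and $f_n(x_n)=1$. If $V'$ is not equivalent to $c_0$, apply $(*)$ to $Y_{p'}(V')$ and delete the coordinates at which $|f_n|\geqslant\de_n$, where $\de_n\to0$ and $N(\de_n)\|x_n\|_\infty\to0$. This makes $\{f_n\}_n$ flat and keeps $f_n(x_n)\to1$. In either case Lemma \ref{upper} gives an upper $\ell_{p'}$ estimate for a subsequence of $\{f_n\}_n$. By duality, the corresponding $x_n$ satisfy a lower $\ell_p$ estimate.

Now let $L\subset\N$ be infinite, and take successive $F_n\subset L$ with $\#F_n=n$. The functionals $n^{-1}\one_{F_n}$ are flat and have norm at most one, so a subsequence has an upper $\ell_{p'}$ estimate. Along it, $\|\sum_{i\leqslant l}\one_{F_{n_i}}\|\geqslant cl^{1/p}$ for some $c>0$. Thus no subsequence of the basis is equivalent to the basis of $c_0$, and Lemma \ref{flat} completes the proof.
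\end{proof}

\begin{lem}\label{uc}
Let $1<p<\infty$, and let $V$ be $r$-convex and $s$-concave for some $1<r\leqslant s<\infty$. With the scale of Lemma \ref{convexscale}, the space $D(Y_p(V))$ has the same property, with other exponents. In particular, it is uniformly convex.
\end{lem}

\begin{proof}
The space $S(V)$ is $r$-convex and $M(V)$ is $1$-convex. By H\"older's inequality $Y_p(V)$ is $r_1$-convex, where $1/r_1=1/p+1/(p'r)<1$. The same argument for $V'$, together with \eqref{dual}, shows that $Y_p(V)$ is $s_1$-concave for some $s_1<\infty$. By its definition, $D(Y_p(V))$ is then $\min\{r_1,2\}$-convex and $\max\{s_1,4\}$-concave. Such a lattice is uniformly convex \cite[Vol.~II, Theorem 1.f.1]{LT}.
\end{proof}

\section{Spreading Models of the Diagonal Spaces}

The following splitting is due in essence to \cite{BM} and \cite[Section 4]{AM}. We give a proof which covers both of our constructions.

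\begin{prp}\label{split}
Let $V$ have a $1$-symmetric boundedly complete basis. Let $W$ have a $1$-unconditional basis, with $\|x\|_W=\|x\|_V$ whenever $\supp x\in\sch$. Then every bounded block sequence in $W$ has a subsequence of the form $x_n=y_n+w_n$, with $y_n$ and $w_n$ disjointly supported, such that $\{w_n\}_n$ is flat and the spreading model of $\{y_n\}_n$ is isometric to a sequence in $V$.
\end{prp}

\begin{proof}
Let $x_n^*$ be the decreasing rearrangement of $|x_n|$. Pass to a subsequence with $\sum_{i\leqslant n}|x_n^*(i)-\lambda_i|\leqslant1/n$ for some scalars $\lambda_i$. Since $\min\supp x_n\geqslant n$, any $n$ coordinates of $x_n$ form a Schreier set. Hence the partial sums of $\lambda=\sum\lambda_i\one_i$ are bounded in $V$, and $\lambda\in V$.

Let $y_n$ be the restriction of $x_n$ to its $n$ largest coordinates, and put $w_n=x_n-y_n$. Then $\|w_n\|_\infty\leqslant\lambda_n+1/n\to0$. If $y_n^m$ is the restriction to the $m$ largest coordinates, then
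\[
\limsup_n\|y_n-y_n^m\|_W=\limsup_n\|y_n-y_n^m\|_V\leqslant\big\|\sum_{i>m}\lambda_i\one_i\big\|_V,
\]
which tends to zero with $m$. For $lm\leqslant n_1<\dots<n_l$, the vector $\sum_{i\leqslant l}a_iy^m_{n_i}$ is supported by a Schreier set, so its norm may be computed in $V$. Letting $n_1\to\infty$ and then $m\to\infty$, we see that $\{y_n\}_n$ generates a sequence of disjoint copies of $\lambda$ in $V$.
\end{proof}

By unconditionality, the spreading model of $\{x_n\}_n$ has norm equivalent to the maximum of those of $\{y_n\}_n$ and $\{w_n\}_n$.

\begin{cor}\label{step}
Let $V$ have a normalized $1$-symmetric boundedly complete basis, let $1\leqslant p<\infty$, and put $D=D(Y_p(V))$.
\begin{enumerate}
\item[i.] The spreading model of a normalized block sequence in $Y_p(V)$ generates a space which embeds into $V\oplus\ell_p$.
\item[ii.] If $D\to A$, then $A\emb D\oplus D\oplus V$.
\end{enumerate}
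\end{cor}

\begin{proof}
Part i.\ follows from \eqref{agree} and Propositions \ref{split} and \ref{Y}.

For ii., note that $D$ is $\ell_p$ saturated, so its basis is boundedly complete. Up to a subsequence and a null perturbation, a bounded sequence in $D$ therefore has the form $x+x_n$, with $\{x_n\}_n$ a block sequence. Apply Proposition \ref{split} with both spaces equal to $D$. The flat part has a subsequence which is either norm null or equivalent to a normalized block sequence in $Y_p(V)$. By (P2) and i., $A\emb\R\oplus D\oplus V\oplus\ell_p$. Finally, $\R\oplus D$ is isomorphic to $D$ and $\ell_p\emb D$.
\end{proof}

The next proposition is used only in Corollary \ref{onespace} and Proposition \ref{sharp}.

\begin{prp}\label{sum}
Let $Y$ have a normalized, $1$-unconditional, boundedly complete basis, and let the spaces $W_j$ be infinite dimensional. If $(\sum_j\oplus W_j)_Y\to A$, then $A\emb(\sum_j\oplus A_j)_Y\oplus B$, where $W_j\to A_j$ and $B$ is generated by the spreading model of a normalized block sequence in $Y$.
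\end{prp}

\begin{proof}
Let $\{x_n\}_n$ be a bounded sequence whose spreading model generates $A$. We may assume that each $\{x_n(j)\}_n$ generates a spreading model $\{e_n^j\}_n$, and that $c_j=\|e_1^j\|$ satisfies $\sum_{j\leqslant n}|\|x_n(j)\|-c_j|\leqslant1/n$. Then $c=\{c_j\}_j\in Y$. Let $P_m$ be the projection onto the first $m$ summands, and put $y_n=P_nx_n$ and $w_n=x_n-y_n$.

We have $\limsup_n\|y_n-P_mx_n\|\leqslant\|\sum_{j>m}c_j\one_j\|_Y$, which tends to zero with $m$. So $\{y_n\}_n$ generates the sequence $\{(e_n^j)_j\}_n$ of $(\sum_j\oplus[e_n^j]_n)_Y$, and this is dominated by the spreading model of $\{x_n\}_n$. The latter therefore has norm equivalent to the maximum of those generated by $\{y_n\}_n$ and $\{w_n\}_n$. A subsequence of $\{w_n\}_n$ is norm null, or is a small perturbation of a sequence supported by successive sets of summands. Such a sequence is isometric to a block sequence in $Y$. Trivial models $\{e_n^j\}_n$ are treated as in Lemma \ref{finsum}.
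\end{proof}

\section{The Main Result}

Let $V$ have a normalized, $1$-unconditional, spreading basis. Fix $1\leqslant p<\infty$ and a scale. The \emph{$p$-tower over $V$} is the sequence
\[
X_0=V,\qquad X_j=D(Y_p(X_{j-1})),
\]
where each norm is multiplied by the constant which normalizes the basis. By Propositions \ref{D} and \ref{Y} and by \eqref{agree}, for $j\geqslant1$ the space $X_j$ has a $1$-symmetric basis, is $\ell_p$ saturated, and has a block sequence which generates the basis of $X_{j-1}$ isometrically as a spreading model.

\begin{lem}\label{tower}
If $0\leqslant i<k$ and $X_k\ito{i}A$, then $A$ embeds into a finite direct sum of spaces $X_j$ with $k-i\leqslant j\leqslant k$.
\end{lem}

\begin{proof}
The case $i=0$ is trivial. Suppose the statement holds for $i$, and $i+1<k$. Then the spaces $X_j$ which occur have $j\geqslant2$, so $X_{j-1}$ has a $1$-symmetric boundedly complete basis. Apply (P3), Lemma \ref{finsum} and Corollary \ref{step} ii.
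\end{proof}

Observe that the spreading models of $X_1$ are never examined. This is why nothing has to be assumed about $V$.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\{e_n\}_n$ be unconditional. Taking the supremum of the norm over changes of signs and rescaling, we may assume that it is normalized and $1$-unconditional. Let $\{X_k\}_k$ be the $p$-tower over $E$. The spaces $X_k$, $k\geqslant1$, are reflexive because $p>1$. The chain $X_k\to X_{k-1}\to\dots\to X_0=E$ proves i., isometrically if no renorming was needed. Lemma \ref{tower} proves ii. For the last sentence of ii., note that $E$ is $\ell_p$ saturated for at most one $p$.

Let $\{e_n\}_n$ be singular, with weak limit $e$. Take the tower over $[e_n-e]$, renormed as above. The block sequence $\{y_n\}_n$ in $X_1$ which generates the basis of $X_0$ gives, by (P1) and (P2), a sequence $\{x+y_n\}_n$ whose spreading model is equivalent to $\{e_n\}_n$; here $x\neq0$ is arbitrary. The rest is unchanged.

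Finally, let $E$ be uniformly convex. By \cite{FJ}, the space $X_0$ has an equivalent lattice norm which is $r$-convex and $s$-concave for some $1<r\leqslant s<\infty$. Passing to a spreading model of the basis in this norm, we may assume that it is also spreading. Use the scale of Lemma \ref{convexscale} and apply Lemma \ref{uc} inductively.
\end{proof}

In particular, for every $k$ there is a reflexive space which admits the basis of $c_0$, respectively of $\ell_1$, isometrically as a $k$-iterated spreading model, and all of whose earlier iterated spreading models generate reflexive spaces.

\begin{cor}\label{onespace}
There is a reflexive space $X$ with an unconditional basis such that $\SM_k(X)\subsetneq\SM_{k+1}(X)$ for every $k\in\N$.
\end{cor}

\begin{proof}
Let $W_j$ be the $j$-th space of a $2$-tower over $\ell_{j+2}$, and put $X=(\sum_j\oplus W_j)_{\ell_2}$. The basis of $\ell_{k+2}$ belongs to $\SM_k(X)$. Let $X\ito{i}A$ with $i<k$. Iterating Proposition \ref{sum} gives $A\emb(\sum_j\oplus A_j)_{\ell_2}\oplus\ell_2$ with $W_j\ito{i}A_j$.

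By Lemma \ref{tower}, $A_k$ is $\ell_2$ saturated. For $j\neq k$, Corollary \ref{step} applies at every step of the tower, including the first. With (P4), this shows that $A_j$ embeds into a finite direct sum of $\ell_2$ saturated spaces and copies of $\ell_{j+2}$. So no finite sum of the $A_j$ contains $\ell_{k+2}$. By a sliding hump argument, a copy of $\ell_{k+2}$ in the $\ell_2$-sum would then contain $\ell_2$, which is impossible. Hence $A$ does not contain $\ell_{k+2}$.
\end{proof}

\section{Conditional Spreading Sequences}

For any spreading sequence $\{e_n\}_n$, put $\sigma_i^m=m^{-1}\sum_{(i-1)m<j\leqslant im}e_j$. The quantity $m\|\sum_ia_i\sigma_i^m\|$ is subadditive in $m$, so we may define the \emph{averaged sequence} $\{\bar e_n\}_n$ by
\[
\big\|\sum a_i\bar e_i\big\|=\lim_m\big\|\sum a_i\sigma_i^m\big\|\leqslant\big\|\sum a_ie_i\big\|.
\]
It is spreading. Averaging preserves equivalence, commutes with forming pairs $\{(g_n,h_n)\}_n$, and is idempotent. It sends weakly null sequences to zero and fixes the summing basis of $c_0$.

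If $\{e_n\}_n$ is a conditional spreading basis of $E$, we write
\[
u_n=e_{2n}-e_{2n-1},\qquad z_n=\bar e_n,\qquad U=[u_n],\qquad Z=[z_n].
\]
The sequence $\{u_n\}_n$ is spreading and weakly null, and is called the \emph{unconditional part}. The sequence $\{z_n\}_n$ is the \emph{convex block homogeneous part}. We use the following known results.

\begin{thm}[\cite{AMS,FOSZ}]\label{known}
Let $\{e_n\}_n$ be a conditional spreading basis of $E$.
\begin{enumerate}
\item[i.] The sequence $\{z_n\}_n$ is conditional, and $\{e_n\}_n$ is equivalent to $\{(z_n,u_n)\}_n$.
\item[ii.] $Z\oplus U\emb E$.
\item[iii.] Every non trivial weak Cauchy sequence in $E$ has a convex block sequence equivalent either to $\{z_n\}_n$ or to the summing basis of $c_0$.
\end{enumerate}
\end{thm}

Parts i.\ and iii.\ are Theorems II and V of \cite{AMS}. There $\{z_n\}_n$ is realized as a block sequence of averages in $E$ which is equivalent to all its convex block sequences. Averaging the equivalence in i.\ shows that this agrees, up to equivalence, with our definition. Part ii.\ follows because $E$ is isomorphic to $U\oplus E$ \cite[Section 2]{FOSZ}.

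\subsection{The Convex Block Homogeneous Part under Iteration}

Let $V$ have a conditional spreading basis, and let $\psi(r)$ be the norm of the sum of the first $r$ terms of its unconditional part. Then $\psi$ is nondecreasing and $\psi(r)=o(r)$.

\begin{lem}\label{sample}
Let $b\in c_{00}$ be a probability vector with $\min\supp b\geqslant2r$. Write $b=r^{-1}\sum_{t=1}^r\mu_t$, with probability vectors $\mu_t$ such that $\max\supp\mu_t\leqslant\min\supp\mu_{t+1}$, and put $k_t=\min\supp\mu_t$. Then
\[
\Big\|b-\frac1r\sum_{t=1}^r\one_{k_t}\Big\|_{M(V)}\leqslant\frac{2\psi(r)}r.
\]
\end{lem}

\begin{proof}
The difference is a convex combination of vectors $r^{-1}\sum_t(\one_{l_t}-\one_{k_t})$ with $l_t\in\supp\mu_t$. These are supported by Schreier sets, so their norms may be computed in $V$. Discard the zero terms and distribute the others alternately into two sums. Each sum consists of at most $r$ successive differences, so it has norm at most $\psi(r)$.
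\end{proof}

Suppose that a sequence in a space $X$ generates a spreading model equivalent to the basis of $V$. A subsequence $\{x_n\}_n$ then satisfies
\begin{equation}\label{T}
C^{-1}\|a\|_V\leqslant\big\|\sum a_nx_n\big\|\leqslant C\|a\|_V\quad\text{whenever }\supp a\in\sch,
\end{equation}
for some $C$. Hence $T\one_n=x_n$ defines an operator $T:M(V)\to X$ with $\|T\|\leqslant C$.

\begin{lem}\label{avmodel}
If $\{e_n\}_n$ is a conditional spreading model of $X$, then $\{\bar e_n\}_n$ is a spreading model of $X$.
\end{lem}

\begin{proof}
Take $V=[e_n]$ and $T$ as above. Let $b_n$ be successive uniform probability vectors with $\#\supp b_n=n!$, and let $\{h_n\}_n$ be a spreading model of $\{Tb_n\}_n$. Fix $r$. For large $n$, Lemma \ref{sample} approximates $b_n$ by an average of $r$ distinct unit vectors from its support. Therefore
\[
\Big|\big\|\sum a_ih_i\big\|-\big\|\sum a_i\sigma_i^r\big\|\Big|\leqslant\frac{2C\psi(r)}r\sum|a_i|.
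\]
Let $r\to\infty$.
\end{proof}

\begin{prp}\label{rigid}
Let $A$ be generated by a non trivial spreading sequence $\{f_n\}_n$, and let $\{e_n\}_n$ be a conditional spreading model of $A$. Then $Z\emb A$. If $\{z_n\}_n$ is not equivalent to the summing basis, then $\{f_n\}_n$ is conditional and $\{\bar f_n\}_n$ is equivalent to $\{z_n\}_n$.
\end{prp}

\begin{proof}
Let $\{x_n\}_n$ be a non trivial weak Cauchy sequence generating $\{e_n\}_n$. If $\{f_n\}_n$ is not conditional, then $A$ has an unconditional basis. It thus has Pe\l czy\'nski's property (u), and so $\{x_n\}_n$ has a convex block sequence $\{w_n\}_n$ equivalent to the summing basis (see \cite[Vol.~II, Section 1.c]{LT} and \cite{R}). If $\{f_n\}_n$ is conditional, Theorem \ref{known} iii.\ gives a convex block sequence $\{w_n\}_n$ equivalent to the summing basis or to $\{\bar f_n\}_n$. It suffices to show that in each case $\{w_n\}_n$ is equivalent to $\{z_n\}_n$.

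Along a common subsequence, let $\{w_n\}_n$ and $\{x_n-w_n\}_n$ generate $\{h_n\}_n$ and $\{g_n\}_n$. The sequence $\{h_n\}_n$ is conditional, and is equivalent both to $\{w_n\}_n$ and to $\{\bar h_n\}_n$. Since $\{x_n-w_n\}_n$ is weakly null, $\{g_n\}_n$ is suppression $1$-unconditional. Hence
\begin{align*}
\big\|\sum_{i\leqslant m}g_i\big\|&\leqslant\big\|\sum_{i\leqslant m}(g_{2i}-g_{2i-1})\big\|\\
&\leqslant\big\|\sum_{i\leqslant m}(e_{2i}-e_{2i-1})\big\|+\big\|\sum_{i\leqslant m}(h_{2i}-h_{2i-1})\big\|=o(m).
\end{align*}
By the triangle inequality, $\{\bar e_n\}_n$ and $\{\bar h_n\}_n$ are isometric.
\end{proof}

\begin{cor}\label{descent}
Let $\{e_n\}_n\in\SM_k(X)$ be conditional, with $k\geqslant2$.
\begin{enumerate}
\item[i.] There is $A$ with $X\ito{k-1}A$ and $Z\emb A$.
\item[ii.] If $\{z_n\}_n$ is not equivalent to the summing basis, then $\{z_n\}_n\in\SM_1(X)$.
\end{enumerate}
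\end{cor}

\begin{proof}
Let $X\to A_1\to\dots\to A_k$ be a chain leading to $\{e_n\}_n$. Proposition \ref{rigid} gives $Z\emb A_{k-1}$. In case ii.\ it shows, successively for $j=k-1,\dots,1$, that the sequence generating $A_j$ is conditional and that its averaged sequence is equivalent to $\{z_n\}_n$. Now apply Lemma \ref{avmodel}.
\end{proof}

The boundedly complete basis of James space is equivalent to its averaged sequence and not to the summing basis. So if it belongs to some $\SM_k(X)$, it belongs to $\SM_1(X)$.

\subsection{The Spreading Models of $M(Z)$}

The space $M(Z)$ admits $\{z_n\}_n$ as a spreading model. We show that it admits very little else.

\begin{prp}\label{MZ}
Let $Z$ have a conditional spreading basis $\{z_n\}_n$. Let $\{g_n\}_n$ be a non trivial spreading model of $M=M(Z)$ which is not equivalent to the basis of $\ell_1$.
\begin{enumerate}
\item[i.] $[g_n]\emb Z$.
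\item[ii.] If $\{g_n\}_n$ is conditional and $\{z_n\}_n\in\SM_1(X)$, then $\{g_n\}_n\in\SM_1(X)$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $K$ bound the interval projections of $M$, and regard $\ell_1$ as a subset of $M$.

\begin{clm}
If $\{x_n\}_n$ is weak Cauchy in $M$ and $\e>0$, there is $R$ such that every $x_n$ is within $\e$ of $RB_{\ell_1}$.
\end{clm}

Suppose not. After passing to a subsequence, we may assume that $x_n\in c_{00}$ and that the distance from $x_n$ to $nB_{\ell_1}$ exceeds $\e/2$. By the Hahn--Banach theorem there are $f_n\in B_{M^*}$ with $f_n(x_n)>\e/2+n\|f_n\|_\infty$. Thus $\{f_n\}_n$ is flat, and $f_n([1,l]x_n)\to0$ for each $l$. Passing to a subsequence and restricting the $f_n$ to successive finite intervals, we obtain a bounded flat block sequence with $f_n(x_n)>\e/4$. By Lemma \ref{schreier}, for a further subsequence the map $x\mapsto\{f_n(x)\}_n$ is bounded from $M$ to $\ell_1$. By the Schur property the images of the $x_n$ converge in norm. This contradicts $f_n(x_n)>\e/4$ and proves the Claim.

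By Rosenthal's theorem, $\{g_n\}_n$ is generated by a weak Cauchy sequence $\{x_n\}_n$. Let $\xi$ be its coordinatewise limit. For each $\e>0$, the Claim and compactness give $b\in\ell_1$ with $\|I(\xi-b)\|_M\leqslant K\e$ for all finite intervals $I$. Hence $\xi\in M$. Up to a subsequence and a null perturbation, $x_n=\xi+y_n$, where $\{y_n\}_n$ is a seminormalized weak Cauchy block sequence. Let $\{h_n\}_n$ be its spreading model. By (P2), $[g_n]\emb\R\oplus[h_n]$. By (P5), if $\{g_n\}_n$ is conditional, it is equivalent to $\{h_n\}_n$.

Let $I_n$ be the smallest interval containing $\supp y_n$. Apply the Claim to $\{y_n\}_n$ and restrict the approximating vectors to $I_n$. Then apply Lemma \ref{sample} to their positive and negative parts. It follows that for every $j$ there is $d_j$ such that, for all large $n$, $y_n$ is within $2^{-j-1}$ of a vector supported by $d_j$ or fewer points of $I_n$. By compactness and diagonalization, we may pass to a subsequence and find vectors $c_n^j$, $n\geqslant j$, such that
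\[
\supp c_n^j\subset I_n,\qquad\|y_n-c_n^j\|_M\leqslant2^{-j},
\]
and the ordered list of nonzero coefficients of $c_n^j$ does not depend on $n$.

Put $c_i=c_i^i$. If $n_1<\dots<n_l$ and $n_1$ is large, then $\sum_{i\leqslant l}a_ic_{n_i}^i$ is supported by a Schreier set. Its norm in $M$ and in $Z$ therefore equals $\|\sum a_ic_i\|_Z$. Its distance in $M$ from $\sum a_iy_{n_i}$ is at most $\sum2^{-i}|a_i|$. Consequently
\[
\Big|\big\|\sum a_ih_i\big\|-\big\|\sum a_ic_i\big\|_Z\Big|\leqslant\sum2^{-i}|a_i|.
\]
So a tail of $\{c_i\}_i$ is a seminormalized block sequence in $Z$, and a further tail is equivalent to $\{h_n\}_n$. Since $\R\oplus Z$ is isomorphic to $Z$, this proves i.

For ii., let $T:M\to X$ and $C$ be given by \eqref{T}, and let $\{h_n'\}_n$ be a spreading model of $\{Ty_n\}_n$. The same approximation gives
\[
C^{-1}\big\|\sum a_ic_i\big\|_Z-C\sum2^{-i}|a_i|\leqslant\big\|\sum a_ih_i'\big\|\leqslant C\big\|\sum a_ic_i\big\|_Z+C\sum2^{-i}|a_i|.
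\]
Thus $\{h_n'\}_n$ is also equivalent to the far tails of $\{c_i\}_i$, and hence to $\{g_n\}_n$.
\end{proof}

Together with (P3) and (P4), this yields for $k\geqslant2$:
\begin{enumerate}
\item[$(**)$] If $M(Z)\ito{k-1}A$, then either $A$ is isomorphic to $\ell_1$, or $A\emb A'$ for some $A'$ with $Z\ito{k-2}A'$.
\end{enumerate}
Since also $M(Z)\to Z$, it shows that for $k\geqslant3$ the classes $\SM_{k-1}(M(Z))$ and $\SM_{k-2}(Z)$ have the same conditional members.

\subsection{Proofs of Theorems \ref{B} and \ref{C}}

Let $\{e_n\}_n$ be conditional. Renorm $U$ so that $\{u_n\}_n$ is normalized and $1$-unconditional. Let $\{X_j\}_j$ be a $p$-tower over $U$, built from a scale adapted to $U$, and denote the basis of $X_j$ by $\{f_n^j\}_n$.

\begin{lem}\label{dom}
The tower has the following properties.
\begin{enumerate}
\item[i.] Each $\{f_n^j\}_n$ is weakly null and dominates $\{u_n\}_n$. For $j\geqslant1$ it is not dominated by $\{u_n\}_n$.
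\item[ii.] If $p=1$ and $j\geqslant1$, every seminormalized weakly null sequence in $X_j$ has a subsequence which dominates $\{f_n^j\}_n$ or $\{f_n^{j-1}\}_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j\geqslant1$. The sequence $\{v_n\}_n$ is seminormalized in $X_j$, while $\|v_n\|_1\to\infty$ and $\|v_n\|_U\to0$. So $\{f_n^j\}_n$ is neither equivalent to the basis of $\ell_1$ nor dominated by $\{u_n\}_n$. The rest of i.\ follows from (P1) and Lemma \ref{adapted}.

For ii.\ we may consider a block sequence. If it is not flat, a subsequence dominates $\{f_n^j\}_n$. If it is flat, a subsequence is equivalent to a normalized block sequence in $M(X_{j-1})$. The latter is weakly null, so it is not flat, by Proposition \ref{Y}. Hence a further subsequence dominates a subsequence of the basis of $M(X_{j-1})$, which in turn dominates $\{f_n^{j-1}\}_n$.
\end{proof}

Let $G_j$ be the subspace of $Z\oplus X_j$ generated by $g_n^j=(z_n,f_n^j)$, $n\in\N$. Note that $\{g_n^0\}_n$ is equivalent to $\{e_n\}_n$.

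\begin{lem}\label{G}
For $j\geqslant1$, the sequence $\{g_n^{j-1}\}_n$ belongs to $\SM_1(G_j)$ and to $\SM_1(M(Z)\oplus X_j)$. Consequently $\{e_n\}_n\in\SM_k(M(Z)\oplus X_k)$ for every $k$.
\end{lem}

\begin{proof}
The sequence $\{g_n^j\}_n$ is spreading and non trivial weak Cauchy, and its averaged sequence is $\{z_n\}_n$. The differences $\{z_{2n}-z_{2n-1}\}_n$ are dominated by $\{u_n\}_n$, hence by $\{f_n^j\}_n$. So the unconditional part of $\{g_n^j\}_n$ is equivalent to $\{f_n^j\}_n$. By Theorem \ref{known} ii., $Z\oplus X_j\emb G_j$. Now $X_j$ admits $\{f_n^{j-1}\}_n$ as a spreading model, and both $Z$ and $M(Z)$ admit $\{z_n\}_n$. Pair the generating sequences and use (P3).
\end{proof}

\begin{lem}\label{cancel}
Take $p=2$ if $U$ is $\ell_1$ saturated, and $p=1$ otherwise. Let $B$ be a finite direct sum of spaces $X_j$, $j\geqslant1$, and let $A$ be any Banach space. If $E\emb A\oplus B$, then $E\emb A$.
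\end{lem}

\begin{proof}
We first show that every operator $T:E\to X_j$, $j\geqslant1$, is strictly singular on the span of some subsequence of $\{e_n\}_n$. As $X_j$ is weakly sequentially complete, $\{Te_n\}_n$ converges weakly. Subtracting a rank one operator built from the summing functional, we may assume that $b_n=Te_n$ is weakly null. If a subsequence is norm null, then $T$ is compact on the span of a sparser subsequence.

Otherwise we may assume that $\{b_n\}_n$ is seminormalized and unconditional. Then $\{b_{2n}\}_n$ is dominated by $\{b_{2n}-b_{2n-1}\}_n$, hence by $\{u_n\}_n$. Since $\{e_n\}_n$ dominates $\{u_n\}_n$, the restriction of $T$ to $[e_{2n}]$ factors through $U$. If $p=2$, then $U$ is $\ell_1$ saturated and $X_j$ is reflexive, so this restriction is strictly singular. If $p=1$, then by Lemma \ref{dom} a subsequence of $\{b_{2n}\}_n$ dominates $\{u_n\}_n$, and so is equivalent to it. Then $U$ embeds into the $\ell_1$ saturated space $X_j$, contrary to the choice of $p$.

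Now let $(T_1,T_2):E\to A\oplus B$ be an embedding. Applying the above to each summand of $B$ in turn, we find a subsequence of $\{e_n\}_n$ on whose span $E'$ the operator $T_2$ is strictly singular. A strictly singular perturbation of an embedding is an isomorphism on a subspace of finite codimension. So $T_1$ is an isomorphism on such a subspace of $E'$, and by (P1) this subspace is isomorphic to $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume ii. Choose $p$ as in Lemma \ref{cancel} and put $X=M(Z)\oplus X_k$. By Lemma \ref{G}, $\{e_n\}_n\in\SM_k(X)$. Since the classes increase, it suffices to consider $A$ with $X\ito{k-1}A$. By Lemmas \ref{finsum} and \ref{tower}, $A\emb A_1\oplus B$, where $M(Z)\ito{k-1}A_1$ and $B$ is a finite direct sum of spaces $X_j$, $j\geqslant1$. If $E\emb A$, then $E\emb A_1$ by Lemma \ref{cancel}. But $E$ is not weakly sequentially complete, so it does not embed into $\ell_1$. Thus $(**)$ contradicts ii.

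Conversely, suppose that $Z\ito{k-2}A$ and $E\emb A$, and let $\{e_n\}_n\in\SM_k(X)$. If $\{z_n\}_n$ is equivalent to the summing basis, then $A$ is isomorphic to $Z$ by (P4), and i.\ fails for $X$ by Corollary \ref{descent} i. Otherwise $\{z_n\}_n\in\SM_1(X)$ by Corollary \ref{descent} ii. Then by (P3) some $A'$ with $X\ito{k-1}A'$ is isomorphic to $A$, and again i.\ fails for $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The last assertion was noted after $(**)$.

Suppose first that $\{z_n\}_n$ is equivalent to the summing basis. The space $G=D(c_0\oplus Y_2(U))$ has a $1$-symmetric basis and contains $c_0\oplus Y_2(U)$. So $\{e_n\}_n\in\SM_1(G)$, by Theorem \ref{known} i. Let $X$ be the $(k-1)$-th space of a $2$-tower over $G$, with its basis normalized. Then $\{e_n\}_n\in\SM_k(X)$. Every $A$ with $X\ito{k-2}A$ is reflexive, by Lemma \ref{tower}. Hence $\SM_{k-1}(X)$ has no conditional member.

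From now on $\{z_n\}_n$ is not equivalent to the summing basis. Suppose that $\{e_n\}_n$ belongs to both $\SM_{k-1}(M(Z))$ and $\SM_k(X)$. By Corollary \ref{descent}, $\{z_n\}_n\in\SM_1(X)$. If $k=2$, Proposition \ref{MZ} ii.\ gives $\{e_n\}_n\in\SM_1(X)$. If $k\geqslant3$, then $\{e_n\}_n\in\SM_{k-2}(Z)\subset\SM_{k-1}(X)$. So no separating space exists.

Finally, suppose that $\{e_n\}_n\notin\SM_{k-1}(M(Z))$. Take $p=1$ and $X=M(Z)\oplus X_k$, so that $\{e_n\}_n\in\SM_k(X)$. Assume that $\{e_n\}_n\in\SM_{k-1}(X)$. By Lemmas \ref{finsum} and \ref{tower}, it is then equivalent to the spreading model of a weak Cauchy sequence $\{(x_n,y_n)\}_n$ in $A\oplus B$, where $M(Z)\ito{k-2}A$ and $B$ is a finite direct sum of spaces $X_j$ with $j\geqslant2$.

The sequence $\{y_n\}_n$ converges weakly to some $y$. Suppose that it does not converge in norm. By Lemma \ref{dom} ii., a subsequence of one component of $\{y_n-y\}_n$ dominates some $\{f_n^j\}_n$ with $j\geqslant1$. Taking successive differences and passing to the spreading model, we find that $\{u_n\}_n$ dominates $\{f_n^j\}_n$. This contradicts Lemma \ref{dom} i. So $\{y_n\}_n$ generates a trivial model. By (P5), $\{e_n\}_n$ is equivalent to the spreading model of $\{x_n\}_n$, which belongs to $\SM_{k-1}(M(Z))$. This contradiction completes the proof.
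\end{proof}

\subsection{Every Threshold Occurs}

\begin{prp}\label{sharp}
For every $m\in\N$ there is a conditional spreading sequence for which the spaces $X$ of Theorems \ref{B} and \ref{C} exist if $2\leqslant k\leqslant m$, and do not exist if $k>m$.
\end{prp}

\begin{proof}
For $m=1$ take the boundedly complete basis of James space. Let $m\geqslant2$. Fix a scale as in Lemma \ref{adapted}, with parameters $m_j,n_j$ and vectors $v_j$, leaving a gap after each $\supp v_j$. Let $U=D(\ell_1)$ for this scale. It contains $\ell_1$. Its basis $\{u_n\}_n$ is weakly null, because $\{v_j\}_j$ is bounded in $U$ and unbounded in $\ell_1$. Let $\{X_j\}_j$ be a $2$-tower over $U$, built from a second scale adapted to $U$, and put $Y=Y_2(X_{m-2})$. Define
\[
\|x\|_{[j]}=\frac1{m_j}\max\sum_{t=1}^{n_j}\Big|\sum_{i\in J_t}x(i)\Big|,\qquad\|x\|_Z=\big\|\{\|x\|_{[j]}\}_j\big\|_Y,
\]
where the maximum is over successive intervals $J_1,\dots,J_{n_j}$.

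The unit vectors $\{z_n\}_n$ form a bimonotone spreading basis of $Z$, with bounded summing functional. Using intervals which are unions of blocks, we see that $\{z_n\}_n$ is isometric to its averaged sequence. Since $\|v_j\|_{[i]}=\|v_j\|_{(i)}$, the estimate \eqref{vj} holds in $Z$. It follows that $\{z_n\}_n$ is equivalent neither to the basis of $\ell_1$ nor to the summing basis. In particular it is conditional. Moreover, $\|\sum a_n(z_{2n}-z_{2n-1})\|_{[j]}\leqslant2\|a\|_{(j)}$, so $\{u_n\}_n$ dominates $\{z_{2n}-z_{2n-1}\}_n$. Thus $e_n=(z_n,u_n)$ is a conditional spreading sequence whose two parts are equivalent to $\{z_n\}_n$ and $\{u_n\}_n$, and Lemma \ref{G} applies to it.

Let $l_n=\max\supp v_n+1$. The coordinates of each $v_n$ sum to zero, so the block sequence $\{v_n+z_{l_n}\}_n$ dominates $\{z_n\}_n$, again by using unions of blocks. It is therefore equivalent to $\{(z_n,v_n)\}_n$, and its spreading model is equivalent to $\{g_n^{m-2}\}_n$. By Lemma \ref{G}, $\{e_n\}_n\in\SM_{m-1}(Z)$. So both separations are impossible for $k>m$.

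For $2\leqslant k\leqslant m$, recall that $\ell_1\emb U\emb E$. By Theorems \ref{B} and \ref{C} and by $(**)$, it suffices to show that no $A$ with $Z\ito{i}A$, $0\leqslant i\leqslant m-2$, contains $\ell_1$. Let $\mathcal C$ be the class of spaces $(\sum_j\oplus W_j)_Y$ with every $W_j$ isomorphic to $c_0$. Each $\|\cdot\|_{[j]}$ is equivalent to the norm of the summing basis, so $Z$ embeds into a member of $\mathcal C$. By induction on $i\leqslant m-2$, using Proposition \ref{sum}, Corollary \ref{step}, Lemma \ref{finsum} and (P4), the space $A$ embeds into a finite direct sum of members of $\mathcal C$ and of spaces $X_j$ with $m-1-i\leqslant j\leqslant m-2$. Since $Y$ and these $X_j$ are reflexive, such a sum has separable dual. Hence it does not contain $\ell_1$.
\end{proof}

The convexity exponents obtained in Lemma \ref{uc} deteriorate along a tower. Our construction therefore does not show that the single space of Corollary \ref{onespace} can be taken uniformly convex.

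\end{document}
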